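\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\pr}{\mathrm{pr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

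\title[Optimal Severi and Noether inequalities]{Optimal Severi and Noether inequalities for varieties fibred in curves or surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension $n$, the optimal Severi inequality for $n$-folds of general type of Albanese dimension $n-1$ or $n-2$. In the first case the result is optimal for each genus of the Albanese fibre. In particular, $\vol(X)\ge\frac{26}{5}\chi(\omega_X)$ for $3$-folds and $\vol(X)\ge\frac{197}{61}\chi(\omega_X)$ for $4$-folds of Albanese dimension two, and both bounds are attained. The same constants give asymptotically optimal Noether inequalities for fibrations over an arbitrary base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this paper are complex and projective.

\subsection{Background}
A basic aim of the geography of varieties of general type is to measure how the Albanese map forces the canonical volume to be large. Let $X$ be a smooth $n$-fold of general type. If $X$ has maximal Albanese dimension, the answer is the Severi inequality
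$$
\vol(X)\ge 2\,n!\,\chi(\omega_X),
$$
due to Pardini \cite{Pa} for surfaces and to Barja \cite{Ba} and Zhang \cite{Z1} in general.

When the Albanese fibres have positive dimension, optimal inequalities have been available only in Albanese dimension one. For a surface with Albanese fibres of genus $g$, the slope inequality \cite{Xi,CH} gives $\vol(X)\ge(4-\frac4g)\chi(\omega_X)$. For irregular $3$-folds, Hu and Zhang proved that $\vol(X)\ge\frac43\chi(\omega_X)$ \cite{HZ1}, and then that $\vol(X)\ge\frac43p_g(X)$ when $p_g(X)\ge16$ \cite{HZ2}. The constant $\frac43$ is also the slope of the Noether inequality of J.~Chen, M.~Chen and C.~Jiang \cite{CCJ}.

For Albanese fibres of genus $g$ in any dimension, Zhang \cite{Z2} proved that
\begin{equation}\label{eq: Zhang}
\vol(X)\ge 2\,n!\,\frac{g-1}{g+n-2}\,\chi(\omega_X).
\end{equation}
For fibres of higher dimension there are bounds of Barja \cite{Ba} and Z.~Jiang \cite{Ji}; see also \cite{BPS}. For instance, $\vol(X)\ge2\,d!\,\chi(a_*\omega_X)$ if the Albanese map $a$ has $d$-dimensional image and the canonical map of its fibre is generically finite \cite{Ji}. The following problem is raised in \cite[\S1]{Ji} and \cite[(Q1)]{HZ1}.

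\begin{ques*}
Which is the best inequality between $\vol(X)$ and $\chi(\omega_X)$ for irregular varieties of general type in higher dimension?
\end{ques*}

\subsection{Main results}
We answer this question whenever the Albanese fibres are curves or surfaces. Let $h_d$ be the complete homogeneous symmetric polynomial of degree $d$, and put
$$
\kappa_{d,g}=\frac{(2g-1)^{d+1}-1}{1+3^d+\cdots+(2g-1)^d},\qquad c_d=\frac{h_d(11,4,1)}{11^d+1}.
$$
Note that $\kappa_{1,g}=4-\frac4g$ and $c_1=\frac43$ are the known constants above.

\begin{theorem}\label{thm: main1}
Let $X$ be a smooth variety of general type of dimension $n\ge3$ whose general Albanese fibre is a curve of genus $g$. Then
$$
\vol(X)\ge (n-1)!\,\kappa_{n-1,g}\,\chi(\omega_X).
$$
For every $n\ge 3$ and $g\ge2$, equality holds for some $X$ with $K_X$ ample.
\end{theorem}

The coefficient increases with $g$ and tends to $2\,n!$. For $n=3$ and $g=2$ it is $\frac{26}5$, whereas \eqref{eq: Zhang} gives $4$.

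\begin{theorem}\label{thm: main2}
Let $X$ be a smooth variety of general type of dimension $n\ge4$ whose general Albanese fibre $F$ is a surface. Then
\begin{equation}\label{eq: main2}
\vol(X)\ge (n-2)!\,c_{n-2}\,\chi(\omega_X),
\end{equation}
and this is attained for every $n$. If equality holds, then the canonical model of $F$ is a singular $(1,2)$-surface containing a canonical curve of log canonical threshold $\frac1{10}$. Moreover, we always have
\begin{equation}\label{eq: main2b}
\vol(X)\ge 2\,(n-1)!\,\frac{\vol(F)}{\vol(F)+2n-2}\,\chi(\omega_X).
\end{equation}
\end{theorem}

Thus \eqref{eq: main2} is strict whenever $K_X$ is ample. Inequality \eqref{eq: main2b} gives, for surface fibres, a bound growing with $\vol(F)$ of the kind asked for in \cite[\S1.1]{Z2}. Both theorems remain true with $\chi(\omega_X)$ replaced by the continuous rank $h^0_a(X,K_X)$.

Together with the earlier results, we obtain the following minimal values of $\vol(X)/\chi(\omega_X)$ when $\chi(\omega_X)>0$. The bold entries are new.
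$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{Albanese dimension}&1&2&3&4\\ \hline
n=3&4/3&\mathbf{26/5}&12&\\
n=4&?&\mathbf{197/61}&\mathbf{120/7}&48
\end{array}
$$
Albanese fibres of dimension at least three are not treated here.

Behind these results is a Noether inequality which needs no irregularity.

\begin{theorem}\label{thm: main3}
Let $f\colon X\to Y$ be a fibration with $X$ of general type, $\dim X=n$ and $\dim Y=d\ge2$. Set $\gamma=d!\,\kappa_{d,g}$ if the general fibre is a curve of genus $g$, and $\gamma=d!\,c_d$ if it is a surface. Let $H$ be a big and base point free divisor on $Y$ such that $K_X-\ell f^*H$ is big for a rational number $\ell>0$. Then, in either case,
$$
\vol(X)\ge\gamma\left(1+\frac n\ell\right)^{-6n^2}p_g(X).
$$
For every integer $\ell>0$ there are such fibrations with $\vol(X)=\gamma\,p_g(X)$.
\end{theorem}

\subsection{Sketch of the proof}
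Over a curve, inequalities of this kind come from the Harder--Narasimhan slopes of $f_*\omega_X$ \cite{Xi}. Over a base of dimension $d$ we replace each slope by a convex body in $\RR^d$, using an Okounkov body of $K_X$ \cite{LM,KK} adapted to $f$. The genus $p_g(X)$ counts lattice points in these bodies. The Brunn--Minkowski inequality then bounds $\vol(X)$ by the integral of the $d$-th power of a concave function on the Okounkov body of the fibre. This function is an analogue of the concave transform of \cite{BC}.

The main step, Proposition \ref{prop: adjoint}, shows that the Okounkov body is stable under an adjunction operation. Its proof combines Viehweg's fibre product trick \cite{Vi} with $L^2$ extension, in the spirit of \cite{BP}. Iterating the operation turns log canonical thresholds on the fibre into lower bounds for the concave function. Over a curve, thresholds were used to produce nef divisors in \cite{CCJ}, \cite{CTV} and \cite[\S4.2]{HZ2}. In particular, the ratio $\frac1{11}$ behind $c_d$ appears in \cite{HZ2}, and Lemma \ref{lem: base point} extends an estimate of \cite[Proposition 2.5]{HZ1}. We pass from $p_g$ to $\chi$ by Pardini's covering trick \cite{Pa}.

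\subsection{Notation and conventions}
A \emph{fibration} is a surjective morphism of smooth varieties with connected fibres. \emph{Albanese fibres} are the fibres of the Stein factorization of the Albanese map. We write $h^0_a(X,K_X)$ for the minimum of $h^0(X,\omega_X\otimes P)$ over $P\in\mathrm{Pic}^0(X)$. An \emph{$(a,b)$-surface} is a surface of general type with volume $a$ and geometric genus $b$. The multiplier ideal of a $\QQ$-divisor $D$ is $\CJ(D)$, and $|K_S|_\QQ$ is the set of effective $\QQ$-divisors $\QQ$-linearly equivalent to $K_S$. For a convex body, $\vol$ is the Euclidean volume.

\section{Preliminaries}

\subsection{Extension of sections}
We use the following form of the Ohsawa--Takegoshi--Manivel theorem \cite{De}.

\begin{theorem}\label{thm: OT}
Let $Z'$ be a smooth prime divisor on a smooth variety $Z$, and let $L,N$ be line bundles on $Z$. Suppose that $N$ and $\CO_Z(Z')$ have smooth metrics with curvatures $\Theta(N)\ge\Theta(\CO_Z(Z'))\ge0$. Let $D\sim_\QQ L$ be effective with $Z'\not\subseteq\mathrm{Supp}\,D$. Then every section of $(K_{Z'}+L+N)\otimes\CJ(D|_{Z'})$ extends to a section of $(K_Z+Z'+L+N)\otimes\CJ(D)$.
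\end{theorem}

\subsection{Surfaces of volume one}

\begin{lemma}\label{lem: lct}
Let $S$ be a canonical model with $K_S^2=1$, and let $C\in|K_S|$.
\begin{itemize}
\item[(1)] If $p_g(S)=2$, then $\lct(S,C)\ge\frac1{10}$.
\item[(2)] If $p_g(S)=1$, then $\lct(S,C)\ge\frac13$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is Koll\'ar's theorem \cite[Theorem A.1]{CCJ}.

For (2), by Catanese \cite{Ca}, $S$ is a complete intersection of two sextics in $\PP(1,2,2,3,3)$ with $\omega_S=\CO_S(1)$. As $\omega_S$ is invertible, $S$ misses the lines $\PP(2,2)$ and $\PP(3,3)$. A base point free pencil of binary quadrics contains two distinct squares. So after completing squares, the equations are
$$
z_1^2+xz_2l_1+f_1=0,\qquad z_2^2+xz_1l_2+f_2=0,
$$
where the $l_i$ are linear and the $f_i$ are cubic forms in $(x^2,y_1,y_2)$. Here $C=\{x=0\}$.

At a singular point of $C$ exactly one $z_i$ vanishes, say $z_1$. We may assume that $y_1=0$ and $y_2=1$ there. Solving the second equation for $z_2$, we present $S$ locally as
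\begin{equation}\label{eq: local}
z^2+x\,w\,l(x^2,y)+f(x^2,y)=0,
\end{equation}
with $w$ a unit, $\deg l\le1$ and $\deg f\le3$. Thus $C$ has a node or an ordinary cusp. At a node, $(S,C)$ is log canonical by inversion of adjunction.

At a cusp, $f(0,y)=cy^3$ with $c\neq0$, and $S$ has a local Weierstrass form $z^2=y^3+A(x)y+B(x)$. By Kodaira's list of singular fibres, the threshold is at least $\frac13$ unless the point is of type $E_7$ ($\ord A=3$) or $E_8$ ($\ord B=5$). In these two cases the quadratic part of \eqref{eq: local} is $z^2$, which forces $l=\alpha x^2$ for a constant $\alpha$. The cubic part modulo $z$ is then $cy^3+\beta x^2y+\alpha w(0)x^3$. It must be a cube, so $\alpha=0$. Hence \eqref{eq: local} is even in $x$, and so are $A$ and $B$. This is a contradiction.
\end{proof}

\subsection{Numerical inequalities}
Let $d\ge2$. Sorting monomials by the last variable occurring in them gives
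\begin{equation}\label{eq: monomials}
h_d(a,b,c)\ge a^d+d\,b^d+\tbinom{d+1}2c^d\qquad(a\ge b\ge c\ge0).
\end{equation}
We have $c_2=\frac{197}{122}$ and $c_d<\frac1{(1-4/11)(1-1/11)}=\frac{121}{70}<\frac74$.

The numerator of $\kappa_{d,g}$ is $\sum_{j=2}^g2h_d(2j-1,2j-3)$. The ratios $2h_d(2j-1,2j-3)/(2j-1)^d$ increase to $2d+2$. Hence $\kappa_{d,g}$ increases to $2d+2$ as $g\to\infty$.

\begin{lemma}\label{lem: numerical curve}
Let $b_1\ge\cdots\ge b_g\ge\frac{b_1}{2g-1}\ge0$ be a concave sequence with $g\ge2$. Then
$$
2\sum_{j=1}^{g-1}h_d(b_j,b_{j+1})\ge\kappa_{d,g}\sum_{j=1}^gb_j^d .
$$
\end{lemma}

\begin{proof}
We may assume that $b_1=2g-1$. Then $b_j\ge e_j:=2g+1-2j$ by concavity, and the sequence $(e_j)$ gives equality. Put $\psi_j=b_j^d-e_j^d$ and $\Psi=\sum\psi_j$. Suppose that $P=\max\psi_j$ is positive and attained at $j=m$. Since $\psi_1=0$, we have $m\ge2$.

The function $(x^d-y^d)^{1/d}$ is concave on $x\ge y\ge0$ and increasing in $x$. So the sequence $\psi_j^{1/d}$ is concave. In particular, $\psi_j$ increases up to $j=m$ and decreases afterwards.

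The function $h_d(A^{1/d},B^{1/d})$ is concave and homogeneous of degree one. For $A\ge B>0$, its gradient $(\alpha,\beta)$ satisfies $\alpha+\beta\ge d+1$ and $1\le\alpha\le\frac{d+1}2$. Therefore
$$
h_d(b_j,b_{j+1})-h_d(e_j,e_{j+1})\ge(d+1)\psi_{j+1}+\alpha_j(\psi_j-\psi_{j+1})
$$
with $1\le\alpha_j\le\frac{d+1}2$. Twice the sum of the right hand sides is at least $(2d+2)\Psi-(d+1)Q$, where $Q=P-\frac2{d+1}(P-\psi_g)$.

The trapezoid rule for the convex function $x^d$ gives
$$
2\sum_j e_j^d\ge\frac{e_1^{d+1}-1}{d+1}+e_1^d+1\ge(e_1^{d+1}-1)\Big(\frac1{d+1}+\frac1{2g-1}\Big).
$$
Hence $2d+2-\kappa_{d,g}\ge\frac{2(d+1)^2}{2g+d}$, and it suffices to show that
\begin{equation}\label{eq: goal}
2(d+1)\Psi\ge(2g+d)Q.
\end{equation}
If $2g\le d+2$, this follows from $\Psi\ge P\ge Q$. So assume that $2g>d+2$.

The sequence $\frac{\psi_j}{j-1}=\frac{b_j-e_j}{j-1}\,h_{d-1}(b_j,e_j)$ is non-increasing. Thus $\psi_j\ge\frac{j-1}{m-1}P$ for $j\le m$. For $j>m$, concavity gives $\psi_j\ge(\frac{g-j}{g-m})^dP$. By the trapezoid rule again, $\Psi\ge\frac{m-1}2P+\frac{g-m}{d+1}P+\frac12\psi_g$. Since $m\ge2$ and $d\ge2$,
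$$
2(d+1)\Psi\ge(2g+d-3)P+3\psi_g=(2g+d)P-3(P-\psi_g).
$$
As $2(2g+d)\ge3(d+1)$, this implies \eqref{eq: goal}.
\end{proof}

\begin{lemma}\label{lem: numerical surface}
Let $0\le u\le1$ and $\frac{1+10u}{11}\le b\le1$. Then
$$
\Phi(b,u):=h_d\Big(1,b,\frac{1+b+u}3\Big)-c_d(1+b^d+u^d)\ge0,
$$
with equality only at $(b,u)=(\frac1{11},0)$.
\end{lemma}

\begin{proof}
Write $w=\frac{1+b+u}3\ge\frac23b$. Then
$$
\frac{\partial\Phi}{\partial b}\ge h_{d-1}(1,b,b,w)-d\,c_db^{d-1}\ge\Big(\tbinom{d+1}2+\tfrac23\tbinom d2-d\,c_d\Big)b^{d-1}>0,
$$
because $c_d<\frac{11}6$. So we may assume that $b=\frac{1+10u}{11}$. Then $w=\frac{4+7u}{11}$ and $1\ge w\ge b\ge u$. Along this segment,
\begin{align*}
\frac{\mathrm d\Phi}{\mathrm du}&=\tfrac{10}{11}h_{d-1}(1,b,b,w)+\tfrac7{11}h_{d-1}(1,b,w,w)-d\,c_d\big(\tfrac{10}{11}b^{d-1}+u^{d-1}\big)\\
&\ge\tfrac1{11}\Big(17\tbinom{d+2}3-21\,d\,c_d\Big)b^{d-1}.
\end{align*}
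This is positive: for $d=2$ we have $68>42\cdot\frac{197}{122}$, and for $d\ge3$ we use $c_d<\frac74$. Finally, $\Phi(\frac1{11},0)=0$ by the definition of $c_d$.
\end{proof}

\section{The Okounkov body of a fibration}\label{section: body}

In Sections \ref{section: body}--\ref{section: surfaces}, $f\colon X\to Y$ is a fibration with $X$ of general type, $\dim Y=d\ge2$, $p_g(Y)>0$ and $k:=n-d\in\{1,2\}$. We fix a big and base point free divisor $H$ on $Y$.

\subsection{General settings}
By \cite[Lemma 7.3]{Vi}, we may pass to higher models on which every divisor of $X$ whose image in $Y$ has codimension at least two is exceptional over the original $X$. Then:
\begin{itemize}
\item[$(*)$] a pluricanonical form on $X$ is regular if it is regular over the complement of a closed subset of $Y$ of codimension at least two.
\end{itemize}

For $m\ge1$, let $X^{(m)}$ be a resolution of the main component of the $m$-fold fibre product of $X$ over $Y$. We take it to be an isomorphism over the open subset of $Y$ where $f$ is smooth.

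Choose very general sections $\eta_0,\dots,\eta_d$ of $H$. Put $Y_i=\{\eta_1=\cdots=\eta_i=0\}$ for $i<d$, and $Y_d=\{y\}$, where $y$ is one common zero of $\eta_1,\dots,\eta_d$. Then $y$ is a very general point of $Y$. If $Z$ is $Y$, $X$ or $X^{(m)}$, the preimages $Z_i\subset Z$ of the $Y_i$ are smooth and irreducible.

For a nonzero section $s$ of a line bundle on $Z$, successive orders of vanishing along this flag define a vector $\nu(s)\in\ZZ^d$ and a nonzero \emph{initial form} $\ini(s)$ on $Z_d$. In the local coordinates $\eta_i/\eta_0$ at $y$, these are the lexicographically smallest exponent of $s$ and its coefficient. Both are multiplicative, and they extend to effective $\QQ$-divisors.

Let $F=f^{-1}(y)$, let $S$ be its canonical model, and put $p=p_g(F)$. Let $U\subset\RR^d$ be the closure of the set of all $\nu(\tau)/m$ with $0\ne\tau\in H^0(Y,mK_Y)$. It is nonempty, compact and convex.

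\begin{lemma}\label{lem: extension}
Let $Z=X^{(m)}$, let $L$ be a line bundle on $Z$, and let $D\sim_\QQ L$ be effective with $\nu(D)\in\ZZ^d$. Let $\sigma$ be a nonzero section of $(K_{Z_d}+L)\otimes\CJ(\ini D)$ on $Z_d$. Then $K_Z+L+2dH$ has a section $s$ with $\nu(s)=\nu(D)$ and $\ini(s)=\sigma$.
\end{lemma}

\begin{proof}
Write $\nu(D)=(m_1,\dots,m_d)$. Starting from $D_0=D$ and $L_0=L$, put
$$
D_i=(D_{i-1}-m_iZ_i)|_{Z_i},\qquad L_i=(L_{i-1}-m_iZ_i)|_{Z_i}.
$$
We construct sections $\sigma_i$ of $(K_{Z_i}+L_i+2(d-i)H)\otimes\CJ(D_i)$ by descending induction, with $\sigma_d=\sigma$.

On $Z_{i-1}$, let $N=2(d-i+1)H-Z_i$. It satisfies the curvature condition of Theorem \ref{thm: OT} for the divisor $Z_i$. For $i<d$ this holds because $Z_i\sim H$. For $i=d$ it holds because $\deg(2H-y)\ge1$ on the curve $Y_{d-1}$.

Multiply $\sigma_i$ by $\eta_0$ if $i<d$, and extend the result by Theorem \ref{thm: OT}, applied to $D_{i-1}-m_iZ_i$. Then multiply by the $m_i$-th power of the equation of $Z_i$. This gives $\sigma_{i-1}$, and we take $s=\sigma_0$.
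\end{proof}

\subsection{Attainable pairs}
The initial form of $0\ne s\in H^0(X,mK_X)$ lies in $H^0(F,mK_F)=H^0(S,mK_S)$. We call
$$
\big(\tfrac1m\nu(s),\ \tfrac1m\dv_S\,\ini(s)\big)\in\RR^d\times|K_S|_\QQ
$$
the \emph{pair of $s$}.

\begin{defi}
A pair $(t,C)\in\RR^d\times|K_S|_\QQ$ is \emph{attainable} if, for every $\epsilon>0$, some pluricanonical form has a pair $(t',C')$ with $|t-t'|<\epsilon$ and $C'\ge(1-\epsilon)C$. We denote by $B$ the set of those $t$ for which $(t,C)$ is attainable for every $C\in|K_S|_\QQ$.
\end{defi}

Multiplying forms shows that rational convex combinations of attainable pairs are attainable. For fixed $C$, the set of $t$ with $(t,C)$ attainable is closed and convex. Hence so is $B$.

\begin{prop}\label{prop: adjoint}
Let $u\in U$.
\begin{itemize}
\item[(1)] We have $u\in B$.
\item[(2)] Let $(t,C)$ be attainable, let $N\ge2$, and let $\sigma$ be a nonzero section of $NK_S\otimes\CJ((N-1)C)$. Then the following pair is attainable:
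$$
\Big(\frac{u+(N-1)t}N,\ \frac{\dv\,\sigma}N\Big).
$$
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $u=\nu(\tau)/m_0$ with $\tau\in H^0(Y,m_0K_Y)$.

(1) Let $0\ne\sigma\in H^0(F,NK_F)$, and let $A$ be ample on $Y$. Since $K_X$ is big, we can fix a nonzero section $e$ of $r_0K_X-f^*A$ for some $r_0$.

The sheaf $f_*\omega_{X/Y}^{N}$ is weakly positive \cite{Vi}, and $y$ is very general. So for each $a\ge1$ there is a multiple $b$ of $m_0$ such that $\sigma^{ab}$ extends to a section of $abNK_{X/Y}+bf^*A$, outside codimension two in $Y$. Multiply this extension by $\tau^{abN/m_0}e^b$. By $(*)$ the result is a pluricanonical form. Letting $a\to\infty$ shows that $(u,\frac1N\dv\,\sigma)$ is attainable.

(2) \textbf{Step 1}. We reduce to the case when $(t,C)$ is the pair of a form. Let $A_S$ denote the log discrepancy. The pair $(S,(N-1)C-\dv\,\sigma)$ is sub-klt. A log resolution shows that its log discrepancies are at least $\delta A_S$ for some $\delta>0$.

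The $\alpha$-invariant of $(S,K_S)$ is positive. That is, there is a constant $M$ with $\ord_ER\le MA_S(E)$ for all $R\in|K_S|_\QQ$ and all divisors $E$ over $S$. If $C'\ge(1-\epsilon)C$, then $C'=(1-\epsilon)C+\epsilon R$ for such an $R$. So $\sigma$ lies in $\CJ((N-1)C')$ once $\epsilon$ is small. We may therefore assume that $(t,C)$ is the pair of $s\in H^0(X,rK_X)$.

\textbf{Step 2}. The assumption on $\sigma$ says that the volume form $|\sigma|^2/|\ini(s)|^{2(N-1)/r}$ has finite integral, and this may be checked on $F$. Let $m$ be a multiple of $rm_0$. On $Z=X^{(m)}$, put
$$
L=(N-1)\sum_{i=1}^m\pr_i^*K_X,\qquad D=\frac{N-1}r\sum_{i=1}^m\pr_i^*\dv(s).
$$
Then $\nu(D)=m(N-1)t$. By Fubini's theorem, $\sigma^{\boxtimes m}$ lies in $\CJ(\ini D)$ on $Z_d=F^m$. Lemma \ref{lem: extension} gives a section of $K_Z+L+2dH$ with exponent $m(N-1)t$ and initial form $\sigma^{\boxtimes m}$.

\textbf{Step 3}. Let $Y^\circ\subseteq Y$ be the open set over which $f$ is flat. Its complement has codimension at least two. Over $Y^\circ$ the fibre product is integral and Gorenstein, with dualizing sheaf $\omega_Y\otimes\bigotimes\pr_i^*\omega_{X/Y}$. This sheaf contains the direct image of $\omega_Z$.

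So our section is regular on the fibre product over $Y^\circ$, and we can restrict it to the diagonal. We obtain a section of
$$
mK_{X/Y}+m(N-1)K_X+f^*(K_Y+2dH)
$$
over $Y^\circ$, with exponent $m(N-1)t$ and initial form $\sigma^m$.

Fix a nonzero section $e$ of $r_0K_X-f^*(K_Y+2dH)$ for some $r_0$, and multiply by $\tau^{m/m_0}e$. By $(*)$ we get a section of $(mN+r_0)K_X$. Its exponent is $mu+m(N-1)t+\nu(e)$ and its initial form is $\sigma^m\ini(e)$. Now let $m\to\infty$.
\end{proof}

\begin{coro}\label{coro: threshold}
If $(t,C)$ is attainable, $u\in U$ and $0<c\le\lct(S,C)$, then $\frac{u+ct}{1+c}\in B$.
\end{coro}

\begin{proof}
As $B$ is closed, we may assume that $c$ is rational and $c<\lct(S,C)$. Take $N>1+c$ with $|NK_S|$ base point free. Let $B_N$ be the closed set of $b$ such that $(b,Q/N)$ is attainable for all $Q\in|NK_S|$. It contains $U$.

Let $b\in B_N$ and let $Q$ be general. The divisor $cC+\frac{N-1-c}NQ$ has trivial multiplier ideal. Apply Proposition \ref{prop: adjoint} (2) to the corresponding convex combination of $(t,C)$ and $(b,Q/N)$. It gives
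$$
\frac{u+ct+(N-1-c)b}N\in B_N .
$$
This is a contraction in $b$, so its fixed point $\frac{u+ct}{1+c}$ lies in $B_N$. This holds for all large $N$, which proves the corollary.
\end{proof}

\subsection{Slices}
If $k=1$, put $\Gamma=F$. If $k=2$, let $\Gamma$ be a smooth curve on a blow-up $S'$ of $F$, to be chosen later. Let $q\in\Gamma$ be a general point. The flag defines a valuation vector $v(C)\in\RR^k$ for $C\in|K_S|_\QQ$, computed on the pull-back of $C$ to $S'$ when $k=2$.

Let $\Delta(S)\subset\RR^k$ be the closure of the set of these vectors. Let $\Delta(X)\subset\RR^d\times\Delta(S)$ be the closure of the set of $(t,v(C))$, where $(t,C)$ runs over the pairs of all pluricanonical forms. Up to translation, these are the Okounkov bodies of $K_S$ and $K_X$ for valuations with value groups $\ZZ^k$ and $\ZZ^n$. Hence \cite{LM,KK}
$$
\vol(F)=k!\,\vol\,\Delta(S),\qquad\vol(X)=n!\,\vol\,\Delta(X).
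$$
Since $\Delta(S)$ is bounded, $(t,v(C))\in\Delta(X)$ for every attainable pair $(t,C)$. In particular, $B\times\Delta(S)\subseteq\Delta(X)$.

For $w\in\Delta(S)$, consider the slice $\Delta_w=\{t\mid(t,w)\in\Delta(X)\}$ and put $G(w)=\vol(\Delta_w)^{1/d}$. By the Brunn--Minkowski inequality, $G$ is concave. We set
$$
I:=\frac{\vol(X)}{d!}=\frac{n!}{d!}\int_{\Delta(S)}G^d .
$$
Let $T\subseteq\Delta(S)$ be a simplex of normalized volume $\alpha=k!\,\vol(T)$, and suppose that $G$ is at least $b_0,\dots,b_k\ge0$ at its vertices. Integrating the affine interpolation gives
\begin{equation}\label{eq: simplex}
\frac{n!}{d!}\int_TG^d\ge\alpha\,h_d(b_0,\dots,b_k).
\end{equation}

For $t\in\ZZ^d$, let $V_t\subseteq H^0(F,K_F)$ be the linear space consisting of $0$ and the initial forms of all $s\in H^0(X,K_X)$ with $\nu(s)=t$. Only finitely many $V_t$ are nonzero. For $j\ge1$, put
$$
\Lambda_j=\{t\mid\dim V_t\ge j\},\quad P_j=\conv(\Lambda_j\cup U),\quad a_j=\vol(P_j)^{1/d},
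$$
and let $a_\infty=\vol(U)^{1/d}$. Then $a_1\ge a_2\ge\cdots\ge a_\infty$ and $p_g(X)=\sum_{j=1}^p\#\Lambda_j$. Also $G\ge a_\infty$ on $\Delta(S)$, because $U\subseteq B$.

\begin{lemma}\label{lem: Clifford}
Suppose that $k=1$, or that $\Gamma$ is a general member of a base point free linear system on $S'$. If the restriction of $V_t$ to $\Gamma$ has dimension at least $j\ge1$, then $t$ lies in the slice over $2j-2$ (for $k=1$) or over $(0,2j-2)$ (for $k=2$).
\end{lemma}

\begin{proof}
As $q$ is general, $t$ lies in the slice over the origin. So let $j\ge2$. By adjunction, the restricted series is special. By Clifford's theorem, its movable part has degree $\delta\ge2j-2$. Let $\Gamma_1$ be the image of $\Gamma$ under this series.

Take a very ample divisor $A$ on $X$ such that ratios of sections of $A$ span $\CC(\Gamma)$ over $\CC(\Gamma_1)$. Fix a nonzero section $e$ of some $r_0K_X-A$. The nonzero elements of $V_t^m\cdot H^0(X,A)|_F\cdot\ini(e)$ are initial forms of sections of $(m+r_0)K_X$ with exponent $mt+\nu(e)$.

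The restriction of $V_t^m\cdot H^0(X,A)|_F$ to $\Gamma$ has dimension at least $\delta m-O(1)$. So it contains a nonzero element of order at least $\delta m-O(1)$ at $q$. Letting $m\to\infty$, we see that $t$ lies in the slice over $x$ (resp.\ $(0,x)$) for some $x\ge\delta$. We conclude by convexity.
\end{proof}

\subsection{Counting lattice points}

\begin{prop}\label{prop: count}
Suppose that $K_X-\ell f^*H$ is big, and that
\begin{equation}\label{eq: target}
I\ge c\Big(\sum_{j=1}^pa_j^d+(k-1)a_\infty^d\Big)
\end{equation}
for some $0<c\le2n$. Then
$$
\vol(X)\ge d!\,c\,\Big(1+\frac d\ell\Big)^{-6nd}\big(p_g(X)+(k-1)p_g(Y)\big).
$$
\end{prop}

\begin{proof}
Let $\Pi\subset\RR^d$ be the projection of $\Delta(X)$. The vectors $\nu(\eta_0),\dots,\nu(\eta_d)$ are the vertices of the standard simplex $\Sigma$. Since $K_X-\ell f^*H$ is $\QQ$-effective, $\Pi$ contains a translate of $\ell\Sigma$. Thus a translate of $\frac d\ell\Pi$ contains the unit cube.

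Put $\rho=(1+\frac d\ell)^d-1$. For a compact convex set $P\subseteq\Pi$, the monotonicity of mixed volumes gives
$$
\#(P\cap\ZZ^d)\le\vol\big(P+\tfrac d\ell\Pi\big)\le\vol(P)+\rho\,\vol(\Pi).
$$
We apply this to $P_1,\dots,P_p$ and to $U$, which contains at least $p_g(Y)$ lattice points. The number of these sets is $p+1\le3\,\vol(F)$, by Noether's inequality when $k=2$.

The body $\Delta(X)$ has projection $\Pi$ and contains $U\times\Delta(S)$. By the Rogers--Shephard inequality \cite{RS},
$$
\binom nd\vol\,\Delta(X)\ge\vol(\Pi)\,\vol\,\Delta(S),
$$
that is, $I\ge\vol(F)\vol(\Pi)$. It follows that
$$
c\,\big(p_g(X)+(k-1)p_g(Y)\big)\le(1+3c\rho)I\le(1+\rho)^{6n}I.\qedhere
$$
\end{proof}

\section{Fibrations by curves}\label{section: curves}

\begin{theorem}\label{thm: curves}
If $F$ is a curve of genus $g$, then \eqref{eq: target} holds with $c=\kappa_{d,g}$.
\end{theorem}

\begin{proof}
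Here $\Delta(S)=[0,2g-2]$ and $p=g$. By Lemma \ref{lem: Clifford}, the slice over $2j-2$ contains $P_j$, so $G(2j-2)\ge a_j$.

Every canonical divisor on $F$ has threshold at least $\frac1{2g-2}$. By Corollary \ref{coro: threshold}, $B$ contains a translate of $\frac1{2g-1}P_1$. Thus $G\ge\frac{a_1}{2g-1}$ everywhere.

Put $b_j=\min\{G(2j-2),a_1\}\ge a_j$. This sequence is concave and its first term $b_1=a_1$ is the largest, so it is non-increasing. By \eqref{eq: simplex} and Lemma \ref{lem: numerical curve},
$$
I\ge2\sum_{j=1}^{g-1}h_d(b_j,b_{j+1})\ge\kappa_{d,g}\sum_{j=1}^ga_j^d.\qedhere
$$
\end{proof}

\section{Fibrations by surfaces}\label{section: surfaces}

In this section $k=2$. If $S$ is a $(1,2)$-surface, let $\lambda$ be the minimum of $\lct(S,C)$ over $C\in|K_S|$. By Lemma \ref{lem: lct}, $\lambda\ge\frac1{10}$.

\begin{theorem}\label{thm: surfaces}
Inequality \eqref{eq: target} holds with $c=c_d$, and also with $c=\frac{(2d+2)K_S^2}{K_S^2+2d+2}$. Unless $S$ is a $(1,2)$-surface with $\lambda=\frac1{10}$, it holds with a constant $c>c_d$. This constant depends only on $d$ and, in the $(1,2)$ case, on $\lambda$.
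\end{theorem}

\subsection{The case when $S$ is a $(1,2)$-surface}
Since $K_S$ is ample and Cartier with $K_S^2=1$, the members of $|K_S|$ are integral. Any two of them meet transversally at the unique base point $o$, which is a smooth point of $S$.

\begin{lemma}\label{lem: base point}
Let $(t_0,C_0)$ and $(t_1,C_1)$ be attainable, with $C_0\ne C_1$ in $|K_S|$, and let $u\in U$. Let $W$ be the set of $t$ such that $(t,C)$ is attainable for some $C$ not passing through $o$. Then $\frac13(u+t_0+t_1)$ lies in the closure $\overline W$.
\end{lemma}

\begin{proof}
We have $U\subseteq W$. Let $(t,C)$ be attainable with $o\notin\mathrm{Supp}\,C$, and let $0<c<1$ be rational. Take two further members $C_2,C_3$ of $|K_S|$, and put
$$
D=c(C_0+C_1+C)+(1-c)(C_2+C_3)\sim_\QQ(2+c)K_S .
$$
Near $o$, the divisor $D$ consists of four transversal smooth branches with coefficients less than one and total multiplicity two. So $\CJ(D)$ is the maximal ideal of $o$ near $o$.

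By Nadel vanishing, $H^1(S,4K_S\otimes\CJ(D))=0$. Hence there is $\sigma\in H^0(S,4K_S)$ with $\sigma(o)\ne0$ which lies in $\CJ(D)$ away from $o$. The ideal $\CJ(c(C_0+C_1+C))$ contains $\CJ(D)$ and is trivial at $o$, so it contains $\sigma$.

This ideal does not change if we add $\frac{3(1-c)}NQ$ to the divisor, for $N\gg0$ and a general $Q\in|NK_S|$. Since $(u,Q/N)$ is attainable, Proposition \ref{prop: adjoint} (2) for the fourth canonical system gives
$$
\tfrac14\big(u+c(t_0+t_1+t)+3(1-c)u\big)\in W .
$$
Letting $c\to1$, we see that $\overline W$ is stable under $t\mapsto\frac14(u+t_0+t_1+t)$. So it contains the fixed point of this contraction.
\end{proof}

\begin{prop}\label{prop: 12}
Theorem \ref{thm: surfaces} holds if $S$ is a $(1,2)$-surface.
\end{prop}

\begin{proof}
Let $\Gamma$ be the strict transform of the exceptional curve of the blow-up of $o$. One member of $|K_S|$, determined by $q$, has $v=(1,1)$. All other members have $v=(1,0)$. As $q$ is general, $\Delta_{(1,0)}\supseteq P_1$.

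Put
$$
P=\conv\Big(P_2\cup\frac{U+\lambda P_1}{1+\lambda}\Big)\subseteq P_1,\qquad b=\vol(P)^{1/d}.
$$
By Corollary \ref{coro: threshold}, $(t,C)$ is attainable for all $t\in P$ and $C\in|K_S|$. Thus $\Delta_{(1,1)}\supseteq P$. Lemma \ref{lem: base point}, applied with $t_0\in\Lambda_1\cup U$ and $t_1\in P$, and convexity give $\Delta_{(0,0)}\supseteq\frac13(U+P_1+P)$.

By the Brunn--Minkowski inequality,
$$
a_1\ge b\ge\frac{a_\infty+\lambda a_1}{1+\lambda}\ge\frac{a_1+10a_\infty}{11},\qquad G(0,0)\ge\frac{a_1+b+a_\infty}3.
$$
Also $b\ge a_2$. The triangle with vertices $(1,0),(1,1),(0,0)$ has normalized area one. By \eqref{eq: simplex} and Lemma \ref{lem: numerical surface},
$$
I\ge h_d\Big(a_1,b,\frac{a_1+b+a_\infty}3\Big)\ge c_d(a_1^d+a_2^d+a_\infty^d).
$$

If $\lambda>\frac1{10}$, then $b\ge\frac\lambda{1+\lambda}a_1$ keeps us in a compact set on which $\Phi>0$. So $c_d$ can be replaced by a larger constant depending only on $d$ and $\lambda$. Finally, the second constant in Theorem \ref{thm: surfaces} is less than $1<c_d$.
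\end{proof}

\subsection{The remaining cases}

\begin{prop}\label{prop: other}
Theorem \ref{thm: surfaces} holds if $S$ is not a $(1,2)$-surface.
\end{prop}

\begin{proof}
In each case below, $\Gamma$ is a general member of a covering family, so $G(0,0)\ge a_1$. Suppose that $G\ge b\ge0$ on $\Delta(S)$. Approximate $\Delta(S)$ by unions of triangles with a vertex at the origin. Then \eqref{eq: simplex} gives
\begin{equation}\label{eq: cone}
I\ge K_S^2\,h_d(a_1,b,b).
\end{equation}
In particular,
\begin{equation}\label{eq: cone2}
I\ge K_S^2\,(a_1^d+a_\infty^d).
\end{equation}

\textbf{Case 1}: $p\le1$. Take $\Gamma$ general and very ample. The second constant in the theorem is less than $K_S^2$, so it is given by \eqref{eq: cone2}. If $p=0$ or $K_S^2\ge2$, then \eqref{eq: cone2} gives \eqref{eq: target} with $c=2>c_d$.

Suppose that $p=K_S^2=1$. By Lemma \ref{lem: lct} (2) and Corollary \ref{coro: threshold}, $B\supseteq\frac14(P_1+3U)$. So \eqref{eq: cone} holds with $b=\frac14(a_1+3a_\infty)$. For $0\le j\le d$, the binomial theorem gives
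$$
a_1^{d-j}b^j\ge4^{-j}a_1^d+(1-4^{-j})a_\infty^d .
$$
Put $\theta_d=h_d(1,\frac14,\frac14)<\frac{16}9$. Then
$$
I\ge\theta_da_1^d+\Big(\tbinom{d+2}2-\theta_d\Big)a_\infty^d\ge\theta_d(a_1^d+a_\infty^d).
$$
We have $\theta_2=\frac{27}{16}>c_2$, and $\theta_d\ge\frac74>c_d$ for $d\ge3$.

\textbf{Case 2}: $p\ge2$. Choose $S'$ so that the movable part of $|K_{S'}|$ is base point free.

Suppose first that it is composed with a pencil, and let $\Gamma$ be a general fibre of the Stein factorization. The elements of $V_t$ vanish along $\Gamma$ to the orders $0,\dots,\dim V_t-1$. So $G(j-1,0)\ge a_j$ for $1\le j\le p$.

We have $K_S\cdot\Gamma\ge2$. Otherwise the image of $\Gamma$ on the minimal model has odd self-intersection, the Hodge index theorem gives $K_S^2=1$, and $S$ is a $(1,2)$-surface. Since $\Delta(S)$ contains the segment $\{0\}\times[0,K_S\cdot\Gamma]$, it contains $(0,2)$. The triangles with vertices $(j-1,0),(j,0),(0,2)$ have normalized area two. Thus
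$$
I\ge2\sum_{j=1}^{p-1}h_d(a_j,a_{j+1},a_\infty).
$$

Suppose next that the canonical map is generically finite, so that $p\ge3$. Let $\Gamma$ be a general member of the movable part. The section vanishing on $\Gamma$ shows that $G(1,0)\ge a_p$.

If $\dim V_t<p$, then $V_t$ restricts injectively to $\Gamma$. If $\dim V_t=p$, the restriction has dimension $p-1$. Also $K_S\cdot\Gamma\ge2p-4$ by Clifford's theorem. By Lemma \ref{lem: Clifford}, $G(0,2j-2)\ge a_j$ for $1\le j\le p-1$. The triangles with vertices $(0,2j-2),(0,2j),(1,0)$ give
$$
I\ge2\sum_{j=1}^{p-2}h_d(a_j,a_{j+1},a_p).
$$

In both situations, \eqref{eq: monomials} yields
$$
I\ge2\Big(\sum_{j=1}^pa_j^d+a_\infty^d\Big)\qquad\text{and}\qquad I\ge(2d+2)\sum_{j=2}^pa_j^d .
$$
The first inequality is \eqref{eq: target} with $c=2>c_d$. The second one and \eqref{eq: cone2} bound $\sum_{j=1}^p a_j^d+a_\infty^d$ by $\big(\frac1{K_S^2}+\frac1{2d+2}\big)I$, as required.
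\end{proof}

Propositions \ref{prop: 12} and \ref{prop: other} prove Theorem \ref{thm: surfaces}.

\section{Proof of main theorems}

\subsection{Extremal examples}
Let $A$ be an abelian variety of dimension $d\ge2$ and let $L$ be very ample on $A$. We use weighted projective bundles over $A$ with tautological class $\xi$. A coordinate of type $(w,\alpha)$ is a section of $w\xi-\alpha L$. The canonical class of the bundle is minus the sum of the classes of the coordinates.

These constructions are of a known kind. Curve fibrations of small slope are given in \cite{Z2}. Example \ref{ex: surface} is a simple fibration in the sense of \cite{CP}, with a base of higher dimension, and its fibre is Koll\'ar's example in \cite[Appendix]{CCJ}.

\begin{example}\label{ex: curve}
Take coordinates $x_0,x_1,y$ of types $(1,2),(1,0),(g+1,1)$, and a section $\phi$ of $(4g+2)L$ with smooth zero divisor. Let $f\colon X\to A$ be the hypersurface
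$$
y^2=x_0x_1^{2g+1}+\phi\,x_0^{2g+2}.
$$
The charts $x_0=1$ and $x_1=1$ show that $X$ is smooth. Its canonical class $K=(g-1)\xi+L$ is ample, and $f_*\omega_X=L\oplus L^3\oplus\cdots\oplus L^{2g-1}$. Hence $q(X)=d$, the Albanese map is $f$, and
$$
p_g(X)=\chi(\omega_X)=\big(1+3^d+\cdots+(2g-1)^d\big)\frac{L^d}{d!}.
$$
As $x_0$ and $x_1$ have no common zero on $X$, we have $(K-L)(K-(2g-1)L)=0$. Therefore
$$
K^{d+1}=(2g-2)\,h_d(2g-1,1)\,L^d=\big((2g-1)^{d+1}-1\big)L^d=d!\,\kappa_{d,g}\,\chi(\omega_X).
$$
\end{example}

\begin{example}\label{ex: surface}
Take coordinates $x_0,x_1,y,z$ of types $(1,11),(1,1),(2,8),(5,20)$, and a section $\phi$ of $70L$ with smooth zero divisor. Let $f\colon X\to A$ be the hypersurface
$$
z^2=y^5+x_0^3x_1^7+\phi\,x_0^{10}.
$$
It misses the singular locus of the bundle. It is smooth except along $x_0=y=z=0$, where it has transversal $E_8$ singularities. So $X$ is canonical and Gorenstein, and $K=\xi$ is ample.

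We have $f_*\omega_X=L^{11}\oplus L$, $R^1f_*\omega_X=0$ and $R^2f_*\omega_X=\CO_A$. Thus $f$ is the Albanese map, and
$$
p_g(X)=\chi(\omega_X)=(11^d+1)\frac{L^d}{d!}.
$$
As $x_0,x_1,y$ have no common zero on $X$, we have $(K-11L)(K-L)(K-4L)=0$. Since $K^2$ has degree one on a fibre,
$$
K^{d+2}=h_d(11,4,1)\,L^d=d!\,c_d\,\chi(\omega_X).
$$
A resolution of $X$ has the same invariants.
\end{example}

\subsection{Proof of Theorem \ref{thm: main3}}
Choosing $d+1$ general sections of $H$ gives a generically finite morphism $Y\to\PP^d$. Its ramification divisor lies in $|K_Y+(d+1)H|$. Let $Y'\to Y$ be the double cover branched along a general member of $|2(d+1)H|$. Then $p_g(Y')>0$.

The variety $X'=X\times_YY'$ is smooth, and $K_{X'}$ is the pull-back of $K_X+(d+1)f^*H$. Hence $K_{X'}-\ell H$ is big, and
$$
p_g(X')\ge2p_g(X),\qquad\vol(X')\le2\Big(1+\frac{d+1}\ell\Big)^n\vol(X).
$$
Apply Proposition \ref{prop: count} to $X'\to Y'$, with Theorem \ref{thm: curves} or \ref{thm: surfaces}. Since $6nd+n\le6n^2$, the inequality follows.

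For the last assertion, take $L=\ell H$ with $H$ very ample in Examples \ref{ex: curve} and \ref{ex: surface}. In both examples $K-L$ is big.

\subsection{Proof of Theorems \ref{thm: main1} and \ref{thm: main2}}
Let $a\colon X\to A$ be the Albanese map, let $d=\dim a(X)$ and $k=n-d$. Take a symmetric very ample divisor $H$ on $A$ and a rational $\delta>0$ such that $K_X-\delta a^*H$ is big.

Let $a_m\colon X_m\to A$ be the base change of $a$ by multiplication by $m$. Then $X_m\to X$ is a connected \'etale cover, and $K_{X_m}-\delta m^2a_m^*H$ is big. Let $X_m\to Y_m$ be a smooth birational model of the Stein factorization of $a_m$. Then $p_g(Y_m)>0$, the pull-back of $H$ to $Y_m$ is big and base point free, and the general fibres are birational to general Albanese fibres of $X$.

The sheaves $R^ia_{m*}\omega_{X_m}$ satisfy generic vanishing \cite{Ha}, so $0\le\chi\le h^0$ for each of them. By Koll\'ar's theorems \cite{Ko}, they vanish for $i>k$, and the one with $i=k$ is the direct image of $\omega_{Y_m}$. As $k\le2$, we get
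$$
\chi(\omega_{X_m})\le p_g(X_m)+(k-1)p_g(Y_m).
$$

Let $c$ be any of the constants in Theorem \ref{thm: curves} or \ref{thm: surfaces}. Both $\vol$ and $\chi$ are multiplicative under \'etale covers. So Proposition \ref{prop: count} with $\ell=\delta m^2$ gives
$$
\vol(X)\ge d!\,c\,\Big(1+\frac d{\delta m^2}\Big)^{-6nd}\chi(\omega_X).
$$
Letting $m\to\infty$, we obtain the inequality of Theorem \ref{thm: main1} as well as \eqref{eq: main2} and \eqref{eq: main2b}. The same argument applies to $h^0_a(X,K_X)$, since $p_g(X_m)\ge m^{2\dim A}h^0_a(X,K_X)$. Examples \ref{ex: curve} and \ref{ex: surface} show that the constants in Theorem \ref{thm: main1} and \eqref{eq: main2} are attained.

Finally, suppose that equality holds in \eqref{eq: main2}. Log canonical thresholds are constructible in families. So if the fibres are $(1,2)$-surfaces, $\lambda$ takes the same value on all general fibres. By the last part of Theorem \ref{thm: surfaces}, the canonical model $S$ of a general fibre must be a $(1,2)$-surface with $\lambda=\frac1{10}$.

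If $S$ were smooth, its canonical curves, being integral of arithmetic genus two, would have at most double points. This would give $\lambda\ge\frac12$. Hence $S$ is singular. \qed

\end{document}
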